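\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\def\Z{\mathbb Z}
\def\uu{\mathbf{u}}
\def\zz{\mathbf{z}}
\def\Dio{{\rm Dio}}
\def\MC{{\sf MC}}
\def\lp{\underline{p}}
\def\up{\overline{p}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}

\title{The minimal complexity of numbers\\ with irrationality exponent two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The irrationality exponent of a real number limits the repetitions near the beginning of its expansion in an integer base, and thereby forces the number $p(n)$ of factors of length $n$ to be large. For numbers of exponent $2$, which include ${\rm e}$ and all badly approximable numbers, Adamczewski showed in 2010 that $p(n)-n\to\infty$, and Bugeaud and Kim showed in 2017 that $\liminf p(n)/n\geq 9/8$. Here, we find the exact answer: the least value of $\liminf p(n)/n$ among these numbers is $5/4$, and it is attained in every base. We also prove that $\liminf p(n)/n>1$ whenever the exponent is smaller than $\frac53+\frac{4\sqrt{10}}{15}$, which is the largest possible range. Finally, for exponent $2$ we raise the bound $\limsup p(n)/n\geq4/3$ of Bugeaud, Kaneko and Kim to $3/2$, and to $5/3$ for recurrent expansions.
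\end{abstract}

\section{Introduction}

A sequence with few factors has to repeat itself, and much work in combinatorics on words aims at making this precise. Write $V^e$ for the prefix of length $e|V|$ of $V^\omega=VVV\cdots$. The {\em critical exponent} of a sequence is the supremum of those $e$ for which some non-empty $V^e$ is a factor, and its infimum over a class of sequences is the {\em repetition threshold} of the class. Carpi and de Luca~\cite{CdL} found the threshold of Sturmian sequences, the aperiodic sequences with the fewest factors. Dvo\v r\'akov\'a and Pelantov\'a~\cite{DP} found that of episturmian sequences.

We study the corresponding question for classes defined by the number of factors alone, and for the exponent that also records where a power occurs. The {\em Diophantine exponent} $\Dio(\uu)$ of a sequence $\uu$, introduced in~\cite{AB2}, is the supremum of those $\rho$ for which $\uu$ has arbitrarily long prefixes $UV^e$ with
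$$|UV^e|\geq\rho\,|UV|\,.$$
It owes its name to the following fact. The {\em irrationality exponent} $\mu(\xi)$ of an irrational number $\xi$ is the supremum of those $\mu$ for which $|\xi-r/q|<q^{-\mu}$ has infinitely many rational solutions. If $\uu$ is the expansion of the fractional part of $\xi$ in an integer base $d\geq2$, then
\begin{equation}\label{eq:DioMu}
\Dio(\uu)\leq\mu(\xi)\,.
\end{equation}
We always have $\mu(\xi)\geq2$. Equality holds for almost all numbers, for all badly approximable numbers, and for ${\rm e}$ and its non-zero rational powers.

Let $p(n)$ denote the number of factors of $\uu$ of length $n$, and put
$$\lp(\uu)=\liminf_{n\to\infty}\frac{p(n)}{n}\,,\qquad \up(\uu)=\limsup_{n\to\infty}\frac{p(n)}{n}\,.$$
For algebraic irrational numbers $\lp(\uu)=\infty$, see~\cite{AB1}. For ${\rm e}$, lower bounds have been obtained through~\eqref{eq:DioMu}, as follows.
\begin{itemize}
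\item If $\mu(\xi)=2$, then $p(n)-n\to\infty$. This is due to Adamczewski~\cite{Ad}, who used results of~\cite{BHZ}.
\item Bugeaud and Kim~\cite{BK19} obtained the same conclusion for
$$\mu(\xi)<\mu_0:=\frac53+\frac{4\sqrt{10}}{15}=2.5099\ldots,$$
and found Sturmian expansions with $\mu(\xi)=\mu_0$.
\item They also gave linear bounds for $\mu(\xi)<2.19$, which read $\lp(\uu)\geq9/8$ and $\up(\uu)\geq8/7$ when $\mu(\xi)=2$, see~\cite{BK17}.
\item Bugeaud, Kaneko and Kim~\cite{BKK} showed by a study of Rauzy graphs that $\mu(\xi)=2$ implies $\up(\uu)\geq4/3$.
\end{itemize}
This leaves two questions. How small can the complexity of a number of exponent $2$ really be? And up to which exponent is $\lp(\uu)$ forced to exceed $1$?

We answer both for the lower limit. For every base,
$$\min\{\lp(\uu)\ :\ \mu(\xi)=2\}=\frac54\,,$$
and a bound $\mu(\xi)\leq\mu$ forces $\lp(\uu)>1$ if and only if $\mu<\mu_0$. For the upper limit we show that $\mu(\xi)=2$ implies $\up(\uu)\geq3/2$, and $\up(\uu)\geq5/3$ if $\uu$ is recurrent. The constant $5/3$ is optimal for recurrent sequences with $\Dio(\uu)\leq2$. We do not determine the optimal constant for the upper limit in general.

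Like~\cite{BKK}, we use Rauzy graphs. However, we do not classify their evolution: the bound $5/4$ comes from the first three return words to a single right special factor. Its optimality requires control of all rational approximations of the extremal number, not only of those given by repetitions. For this we extend the folding lemma for continued fractions~\cite{MF,Sh,vdPS} to power series with non-zero Hankel determinants. Such determinants were used to compute irrationality exponents in~\cite{Bu}.

\medskip

Section 2 fixes notation. In Section 3 we prove the basic inequality and the bound $5/4$. Section 4 treats the range $\mu<\mu_0$, and Section 5 the upper limit. The extremal number is constructed in Section 6, and Section 7 collects the results into the main theorem. Two lemmata on Hankel determinants are proved in the Appendix.

\section{Preliminaries}

\subsection{Basic notions}

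Sequences $\uu=u_0u_1u_2\cdots$ are taken over a finite alphabet. A word $v$ {\em occurs at position} $i$ if it is a prefix of $u_iu_{i+1}\cdots$, and it is then a {\em factor} of $\uu$. A word has {\em period} $q$ if it is a prefix of $V^\omega$ for some $V$ of length $q$; the word may be shorter than $q$. A sequence is {\em aperiodic} if it is not eventually periodic, and {\em recurrent} if every factor occurs infinitely often. If $i<j$ are consecutive occurrences of $w$, then $u_i\cdots u_{j-1}$ is a {\em return word} to $w$.

A factor is {\em right special} if it can be followed by at least two letters. The difference $s(n)=p(n+1)-p(n)$ is at least the number of right special factors of length $n$. If $\uu$ is aperiodic, then $s(n)\geq1$, with equality exactly when there is one such factor and it has two extensions. The {\em Rauzy graph} of order $n$ has the factors of length $n$ as vertices and those of length $n+1$ as edges, each leading from its prefix to its suffix. Reading $\uu$ through a window of length $n$ gives a walk that uses all edges.

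We use the following standard facts, see~\cite{Lo}.
\begin{description}
\item[Fact 1.] If $AB\neq BA$, then the longest common prefix $w(A,B)$ of $A^\omega$ and $B^\omega$ is also that of $AB$ and $BA$. It has length at most $|A|+|B|-2$, and it is a prefix of every infinite concatenation of $A$ and $B$.
\item[Fact 2.] A binary sequence is Sturmian if and only if it is aperiodic and balanced. It then has a slope $\vartheta\in(0,1)$ such that the number of letters $\tt 1$ in any factor $v$ differs from $\vartheta|v|$ by at most $1$.
\item[Fact 3.] The morphism $\tt 0\mapsto 0$, $\tt 1\mapsto 01$ and the exchange of letters preserve Sturmian sequences.
\end{description}

\subsection{Diophantine exponent}

A {\em repetition} in $\uu$ is a triple $(i,j,L)$ with $0\leq i<j$ and $u_{i+k}=u_{j+k}$ for $0\leq k<L$. Equivalently, the prefix of length $j+L$ is $UV^e$ with $|U|=i$ and $|UV|=j$. We call $\uu$ {\em $(\nu,C)$-bounded}, where $C\geq0$, if all its repetitions satisfy $L\leq\nu j+C$. Such a sequence is aperiodic and has $\Dio(\uu)\leq1+\nu$. Conversely, if $\Dio(\uu)<1+\nu$, then $\uu$ is $(\nu,C)$-bounded for some $C$.

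In a $(\nu,C)$-bounded sequence, a word of length $\ell$ and period $q$ occurring at position $i$ satisfies
\begin{equation}\label{eq:run}
\ell-q\leq\nu(i+q)+C\,.
\end{equation}

For a sequence of digits in base $d$, we write $[\uu]=\sum_k u_kd^{-k-1}$. A repetition $(i,j,L)$ gives the rational number $[UV^\omega]$, whose denominator is less than $d^j$ and whose distance from $[\uu]$ is at most $d^{-j-L}$. This proves~\eqref{eq:DioMu}.

\begin{theorem}[\cite{BK19}]\label{thm:BK}
Every Sturmian sequence has Diophantine exponent at least $\mu_0$. In every base there is a number with a Sturmian expansion whose irrationality exponent equals $\mu_0$.
\end{theorem}

\section{Junctions and the lower limit}\label{sec:junctions}

Let $\uu$ be aperiodic, let $n\geq1$ satisfy $s(n)=1$, and let $w$ be the right special factor of length $n$. In the Rauzy graph, $w$ has two outgoing edges and every other vertex has one. By aperiodicity, the walk of $\uu$ uses both edges leaving $w$ infinitely often. Each of them starts a unique simple cycle through $w$. Hence $w$ has exactly two return words $A$ and $B$. We name them so that
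$$a:=|A|\ \geq\ b:=|B|\,.$$
Both $Aw$ and $Bw$ begin with $w$, and they continue with different letters. Thus $w=w(A,B)$, and Fact 1 gives
\begin{equation}\label{eq:FW}
n\leq a+b-2\,.
\end{equation}
From the first occurrence $t$ of $w$ onwards, $\uu$ is a concatenation $\zz=Z_1Z_2Z_3\cdots$ with $Z_i\in\{A,B\}$. The occurrences of $w$ are exactly the starting positions of the $Z_i$.

\begin{definition}
An integer $n\geq1$ is a {\em junction} of $\uu$ if $s(n)=1$ and the words $A$ and $B$ end with different letters.
\end{definition}

\begin{lemma}\label{lem:junctions}
Let $\uu$ be aperiodic.
\begin{enumerate}
\item If $s(n)=1$ and $s(n+1)\geq2$, then $n$ is a junction.
\item If $\lp(\uu)<2$, then there are infinitely many junctions, and $\lp(\uu)$ is the lower limit of $p(n)/n$ along them.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $s(n)=1$ and that $A$ and $B$ both end with the letter $\alpha$. Then all occurrences of $w$, except possibly the first, are preceded by $\alpha$. So $\alpha w$ is the only right special factor of length $n+1$, we have $s(n+1)=1$, and the return words to $\alpha w$ again have lengths $a$ and $b$. This proves Item 1. By~\eqref{eq:FW} the step can be repeated only finitely often. Hence every $n$ with $s(n)=1$ is followed by a junction $n'\geq n$ such that $s=1$ on $[n,n']$. As $p(n)>n$, we get $p(n')/n'\leq p(n)/n$.

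If $\lp(\uu)<2$, then $s(n)=1$ infinitely often. For a large $n$ with $s(n)\geq2$, let $m<n$ be the largest integer with $s(m)=1$. It is a junction, it tends to infinity with $n$, and $p(n)+1\geq p(m)+2(n-m)$. Thus $(p(n)+1)/n\geq\min\{p(m)/m,2\}$, and Item 2 follows.
\end{proof}

\begin{lemma}\label{lem:tail}
Let $n$ be a junction. There are $T\geq0$, $Z_0\in\{A,B\}$ and $0\leq c<|Z_0|$ such that $t=T+c$,
$$p(n)=T+a+b-1\,,$$
and $u_Tu_{T+1}\cdots$ is the suffix of $Z_0$ of length $c$ followed by $Z_1Z_2\cdots$. If $\uu$ is recurrent, then $T=0$.
\end{lemma}
\begin{proof}
If the two cycles met in a vertex other than $w$, they would coincide from there up to $w$, and $A$ and $B$ would end with the same letter. So the cycles have $a+b-1$ vertices together. Let $T$ be the first time at which the walk is on one of them. It never leaves them afterwards, and the $T$ vertices visited before are distinct by aperiodicity. This gives the formula for $p(n)$ and the last claim. Between times $T$ and $t$ the walk follows one of the cycles, whose return word we call $Z_0$. If $T=t$, we put $Z_0=B$.
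\end{proof}

We keep the notation $w,A,B,a,b,T,c,t,Z_i$ for a junction $n$ throughout the paper. The next inequality is the source of the constant $5/4$.

\begin{proposition}\label{pro:key}
Let $\uu$ be $(\nu,C)$-bounded with $\nu\geq1$. Then every junction $n$ satisfies
$$n\leq\nu T+\frac{\nu^2}{1+\nu}\,a+\nu b+C\,.$$
\end{proposition}
\begin{proof}
We distinguish four cases according to the beginning of $Z_0Z_1Z_2\cdots$. In each case we apply~\eqref{eq:run} twice, once at position $t=T+c$ and once at position $T$. Recall that every infinite concatenation of $A$ and $B$ begins with $w$, and that $w$ has period $b$.

\smallskip
\noindent{\bf Case $B$.} The word $Z_1w$ occurs at $t$ and has period $|Z_1|\leq a$. The suffix of $Bw$ of length $c+n$ occurs at $T$ and has period $b$. Hence
$$n\leq\nu(T+c+a)+C\,,\qquad n+c-b\leq\nu(T+b)+C\,.$$
{\bf Case $AA$.} The word $w$ occurs at $t$. The suffix of $AAw$ of length $c+a+n$ occurs at $T$ and has period $a$. Hence
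$$n-b\leq\nu(T+c+b)+C\,,\qquad n+c\leq\nu(T+a)+C\,.$$
{\bf Case $ABA$.} The word $Bw$ occurs at $t$. The suffix of $ABAw$ of length $c+b+a+n$ occurs at $T$ and has period $a+b$. Hence
$$n\leq\nu(T+c+b)+C\,,\qquad n+c\leq\nu(T+a+b)+C\,.$$
{\bf Case $ABB$.} The word $BBw$ occurs at $t$. Since $w$ is a prefix of $Aw$, the suffix of $w$ of length $n-a+c$ occurs at $T$, if this number is positive. Hence
$$n+b\leq\nu(T+c+b)+C\,,\qquad n-a+c-b\leq\nu(T+b)+C\,.$$

Adding $\nu$ times the second inequality to the first eliminates $c$ and gives
$$(1+\nu)n\leq\nu(1+\nu)T+\Phi+(1+\nu)C\,,$$
where $\Phi$ is as follows:
$$\begin{array}{c|c|c|c}
B&AA&ABA&ABB\\ \hline
\nu a+(\nu+\nu^2)b&\nu^2a+(1+\nu)b&\nu^2a+(\nu+\nu^2)b&\nu a+(\nu^2+2\nu-1)b
\end{array}$$
As $\nu\geq1$ and $a\geq b$, the third value is the largest.
\end{proof}

\begin{theorem}\label{thm:lower}
If $\mu\geq2$ and $\Dio(\uu)\leq\mu$, then
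$$\lp(\uu)\geq\frac1{\mu-1}+\frac1{2\mu}\,.$$
In particular, $\Dio(\uu)\leq2$ implies $\lp(\uu)\geq5/4$.
\end{theorem}
\begin{proof}
We may assume $\lp(\uu)<2$. Let $\nu>\mu-1$, so that $\uu$ is $(\nu,C)$-bounded for some $C$. At a junction, Lemma~\ref{lem:tail} and Proposition~\ref{pro:key} give
$$p(n)+1=T+a+b\geq\frac{n-C}{\nu}+\frac a{1+\nu}\,.$$
By~\eqref{eq:FW}, $a\geq n/2$. Apply Lemma~\ref{lem:junctions} and let $\nu\to\mu-1$.
\end{proof}

\section{Sequences of complexity close to $n$}

The bound of Theorem~\ref{thm:lower} exceeds $1$ for $\mu<(5+\sqrt{17})/4=2.28\ldots$ To reach $\mu_0$, we show that a junction at which $p(n)/n$ is close to $1$ encodes a long Sturmian word with almost the same bound on repetitions.

\begin{lemma}\label{lem:decode}
Let $\uu$ be $(\nu,C)$-bounded with $1\leq\nu\leq2$. Let $n$ be a junction and $D=p(n)-n+1+C$. If $n>21D$, then some Sturmian sequence has a factor $v$ with $|v|\geq n/(441D)$ in which every repetition satisfies $L\leq\nu j+48$.
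\end{lemma}
\begin{proof}
Put $\delta=a+b-n>0$, so that $D=T+\delta+C$. Two non-commuting words $A',B'$ of lengths $a'\geq b'$ form a {\em pair} if
\begin{itemize}
\item $|w(A',B')|=a'+b'-\delta$, and
\item $u_Tu_{T+1}\cdots$ is a proper suffix of $A'$ or $B'$ followed by a concatenation of $A'$ and $B'$.
\end{itemize}
The words $A,B$ form a pair. If a pair has $a'\geq\delta$, then $|w(A',B')|\geq b'$, so $A'=B'G$ with $G$ non-empty. Comparing $A'B'=B'GB'$ with $B'A'=B'B'G$, we see that $w(A',B')=B'w(B',G)$. Hence $B'$ and $G$, suitably ordered, form a pair, which we call the {\em reduction} of $A',B'$.

We claim that every pair satisfies
\begin{equation}\label{eq:comparable}
a'\leq20m\,,\quad\text{where } m=\max\{b',D\}\,.
\end{equation}
Let $c'$ be the length of the initial proper suffix. The word $w'=w(A',B')$ has period $b'$ and is a prefix of every infinite concatenation of $A'$ and $B'$. So a suffix of $w'$ of length at least $|w'|-a'+c'\geq c'-\delta$ occurs at position $T$. By~\eqref{eq:run}, $c'-\delta-b'\leq2(T+b')+C$, whence $c'\leq7m$. The whole of $w'$ occurs at position $T+c'$. Therefore $a'-\delta\leq2(T+c'+b')+C$, which gives~\eqref{eq:comparable}.

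For the pair $A,B$ we obtain $n\leq a+b\leq21\max\{b,D\}$, and so $b\geq n/21>D$. Reduce repeatedly, and let $A',B'$ be the last pair with $b'\geq D$. Its reduction $B',G$ has $|G|<D$, so~\eqref{eq:comparable} gives $b'\leq20D$. Thus
$$D\leq b'\leq a'\leq21D\,,\qquad a'-b'<D\,.$$

Rewrite $Z_0Z_1$ as a word in the two symbols $A',B'$. Every binary word of length two is a factor of a Sturmian sequence, and each reduction acts by the morphisms of Fact 3. So the rewritten word is a factor of a Sturmian sequence too. Delete the initial symbols that do not lie entirely in $u_Tu_{T+1}\cdots$, and call the rest $v$. The expansion of $v$ occurs in $\uu$ at a position at most $T+a'\leq22D$. It contains $Z_1$, so $|v|\geq b/(21D)\geq n/(441D)$.

By Fact 2, there is $\lambda\geq D$ such that every factor $f$ of $v$ expands to a word whose length differs from $\lambda|f|$ by at most $D$. A repetition $(i,j,L)$ in $v$ therefore yields a repetition in $\uu$, which shows that
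$$\lambda L-D\leq\nu(\lambda j+23D)+C\,.$$
Dividing by $\lambda$ gives $L\leq\nu j+48$.
\end{proof}

\begin{theorem}\label{thm:range}
For every $\mu<\mu_0$ there is $\varepsilon>0$ such that $\Dio(\uu)\leq\mu$ implies $\lp(\uu)\geq1+\varepsilon$.
\end{theorem}
\begin{proof}
Choose $\nu\geq1$ with $\mu<1+\nu<\mu_0$, and suppose that no $\varepsilon$ works. By Lemma~\ref{lem:junctions}, there are $(\nu,C)$-bounded sequences with junctions at which $n/D$ is arbitrarily large. Here $C$ depends on the sequence, but $n$ may be taken large compared with $C$. Lemma~\ref{lem:decode} then provides arbitrarily long balanced binary words whose repetitions satisfy $L\leq\nu j+48$. By K\"onig's lemma, some balanced binary sequence is $(\nu,48)$-bounded. It is aperiodic, hence Sturmian, and its Diophantine exponent is at most $1+\nu<\mu_0$. This contradicts Theorem~\ref{thm:BK}.
\end{proof}

\section{The upper limit}

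In this section we assume $\Dio(\uu)\leq2$ and $\up(\uu)<2$. Then $s(n)=1$ infinitely often, and by Theorem~\ref{thm:lower} also $s(n)\geq2$ infinitely often. We let $n$ run through an infinite set of integers with $s(n)=1$ and $s(n+1)\geq2$. These are junctions, and we pass to infinite subsets without further comment.

We write $x\lesssim y$ for $x\leq y+o(n)$. By Lemma~\ref{lem:tail}, $T,a,b=O(n)$. Every repetition with $j=O(n)$ satisfies $L\lesssim j$, and Proposition~\ref{pro:key} with $\nu\to1$ gives
\begin{equation}\label{eq:keyone}
n\lesssim T+\frac a2+b\,,\qquad\text{that is,}\qquad p(n)\gtrsim n+\frac a2\,.
\end{equation}

We view $\zz$ as a sequence over $\{A,B\}$, while $|V|$ always denotes length in the letters of $\uu$. Call $V$ {\em special} if both $VA$ and $VB$ occur in $\zz$. All suffixes of $Vw$ are then right special in $\uu$. Since $A$ and $B$ end with different letters, suffixes of $\cdots AVw$ and $\cdots BVw$ of a common length greater than $n+|V|$ are distinct. This is how we shall bound $s$ from below. For instance,
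\begin{equation}\label{eq:both}
p(n+b)\geq p(n)+2b-1\quad\text{if $A$ and $B$ are both special.}
\end{equation}

As $s(n+1)\geq2$, there are two letters $\alpha$ for which $\alpha w$ is right special. Each such $\alpha w$ occurs at least twice, so these are the last letters of $A$ and $B$. Consequently, each of $AA,AB,BA,BB$ either occurs in $\zz$ or equals $Z_0Z_1$. The words $AB$ and $BA$ occur in $\zz$ by aperiodicity.

\begin{theorem}\label{thm:upper}
If $\Dio(\uu)\leq2$, then $\up(\uu)\geq3/2$.
\end{theorem}
\begin{proof}
Suppose that $p(m)-m\leq(\frac12-2\varepsilon)m$ for some $\varepsilon>0$ and all large $m$. It suffices to find $m\geq n$ with $p(m)\gtrsim3m/2$. There are three cases.

If $A$ and $B$ are both special, then~\eqref{eq:both}, \eqref{eq:keyone} and~\eqref{eq:FW} give
$$p(n+b)\gtrsim n+\tfrac a2+2b\geq\tfrac32(n+b)\,.$$

If $Z_0Z_1=BB$, then the suffix of $BBw$ occurring at $T$ gives $n+c\lesssim T+b$. So $p(n)\gtrsim n+a\geq3n/2$.

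In the remaining case, $Z_0Z_1=AA$ and $AA$ does not occur in $\zz$. Write $\zz=AB^kAB^lA\cdots$ with $k,l\geq1$, and put $D=t+a+b-n$ and $l'=\min\{k,l\}$. We use three repetitions. They come from the suffix of $AAw$ at $T$, from the word $B^kw$ at $t+a$, and from the occurrences of $AB^{l'}w$ at $t$ and $t+a+kb$. They give, in this order,
\begin{equation}\label{eq:three}
2c+b\lesssim D\,,\qquad(k-1)b\lesssim D\,,\qquad(k-l')b\gtrsim a+b-D\,.
\end{equation}

The suffixes of $Aw$ of length at most $n+c$ are right special, because of their occurrences in $Z_0Z_1w$ and in $Z_1Z_2w$. Moreover, $\zz$ has arbitrarily long special factors, and they end with $B$. Hence $s\geq2$ on $(n,n+c]$, and
$$D\lesssim p(n+c)-(n+c)\leq\tfrac12(a+b+c)-2\varepsilon n\,.$$
With the first inequality of~\eqref{eq:three}, this yields $3D\leq2a+b-3\varepsilon n$ for large $n$. In particular, $D\leq a-\varepsilon n$. The third inequality now forces $k-l'\geq2$, that is, $l\leq k-2$. From~\eqref{eq:three} and $3D\leq2a+b$ we also get
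$$c\lesssim\tfrac12(D-b)\leq a+b-D\lesssim(k-1)b\lesssim a\,.$$

Put $m=n+(k-1)b$. The words $B^{k-1}$ and $AB^l$ are special. So we have three disjoint families of right special factors:
\begin{itemize}
\item suffixes of $B^{k-1}w$ with lengths in $(n,m]$;
\item suffixes of $Aw$ with lengths in $(n,n+c]$;
\item suffixes of $AB^lw$ with lengths in $(n+lb,n+lb+a]$.
\end{itemize}
Counting those of length less than $m$ gives $p(m)-m\gtrsim D+(k-l-1)b$. By~\eqref{eq:three},
$$2\bigl(p(m)-m\bigr)\gtrsim D+\bigl(D+(k-l-1)b\bigr)+(k-l-1)b\gtrsim(k-1)b+a+b\geq m\,.\qedhere$$
\end{proof}

\begin{theorem}\label{thm:recurrent}
If $\uu$ is recurrent and $\Dio(\uu)\leq2$, then $\up(\uu)\geq5/3$.
\end{theorem}
\begin{proof}
Suppose that $\up(\uu)<5/3$. Then $p(m)\gtrsim5m/3$ is impossible for $m\geq n$. By recurrence, $T=0$ and both $A$ and $B$ are special. Hence
$$p(n)=a+b-1\,,\qquad n\lesssim\tfrac a2+b\,,\qquad p(n+b)\gtrsim a+3b\,.$$
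If $a\geq2b$, then $n+b\lesssim\frac a2+2b\leq\frac35(a+3b)$, which is impossible. So $a<2b$. If $n\lesssim a$, then $n+b\lesssim a+b\leq\frac35(a+3b)$, which is impossible too.

It follows that $c\geq1$, since otherwise the prefix $Z_1w$ gives $n\lesssim a$. By recurrence, every prefix of $Z_0Z_1\cdots$ then occurs in $\zz$. Let $X=Z_0$ and let $Y$ be the other return word. None of the following words is a prefix of $Z_0Z_1\cdots$, because the indicated repetition would imply $n\lesssim a$:
$$\begin{array}{l|l}
\text{prefix}&\text{inequality}\\ \hline
XX&n+c\lesssim|X|\\
XYY&n+|Y|\lesssim c+|Y|\\
(XYX)^2&n+c+|YX|\lesssim|XYX|\\
X(YXXY)^2&n+|YXXY|\lesssim c+|YXXY|
\end{array}$$
In particular, $Z_0Z_1Z_2=XYX$.

If each of $A$ and $B$ ends a special word of two symbols, then $s\geq2$ on $(n,n+2b]$. Then $p(n+2b)\gtrsim a+5b$, while $n+2b\lesssim\frac a2+3b\leq\frac35(a+5b)$, which is impossible. So one of the two symbols, say $Z$, ends no such word. As $ZZ$ occurs in $\zz$, all complete runs of $Z$ have length exactly two. Since $XYX$ occurs, $Z=X$.

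The table now forces $Z_0Z_1\cdots$ to begin with $XYXXYYY$. Thus $YY$ is special. So is $XXY$, because $XXYY$ occurs and the later occurrences of $XYX$ are preceded by $X$. Put $m=n+2|Y|$, and recall that $|X|\leq2|Y|$ and $|Y|\leq2|X|$. Among lengths in $(n,m]$, the words $YYw$, $Xw$ and $XXYw$ provide $2|Y|$, $|X|$ and $|Y|$ distinct right special suffixes, respectively. Therefore
$$p(m)\gtrsim2|X|+4|Y|\,,\qquad m\lesssim\tfrac a2+b+2|Y|\,.$$
If $Y=A$, then $\frac52a+b\leq\frac35(4a+2b)$ because $a<2b$. If $Y=B$, then $\frac a2+3b\leq\frac35(2a+4b)$ because $a\geq b$. In both cases $p(m)\gtrsim5m/3$, a contradiction.
\end{proof}

\begin{example}
Theorem~\ref{thm:recurrent} is optimal. In the period-doubling sequence, $u_{k-1}$ is the parity of the $2$-adic valuation of $k$. This sequence is recurrent and has $\up(\uu)=5/3$, see~\cite{Da}. Let $(i,j,L)$ be a repetition, and let $r$ be the valuation of $j-i$. Neither $(i,i+L]$ nor $(j,j+L]$ contains an integer of valuation $r+1$, since its counterpart in the other interval would have valuation $r$. If $2^{r+1}\leq j<3\cdot2^r$, then $(i,i+j]$ contains $2^{r+1}$. Otherwise $(j,2j]$ contains an odd multiple of $2^{r+1}$. So $L<j$, and $\Dio(\uu)\leq2$.
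\end{example}

\section{Construction of an extremal number}

Fix a base $d\geq2$. The aim of this section is to construct a number of irrationality exponent $2$ whose expansion has $\lp(\uu)=5/4$.

\subsection{Folding along a power series}

We measure rational approximation at all scales by successive minima. For real $\xi$ and $t\geq0$, put
\begin{align*}
\lambda(\xi,t)&=\min_{(q,r)\in\Z^2\setminus\{0\}}\max\bigl\{d^{-t}|q|,\ d^t|q\xi-r|\bigr\}\,,\\
\Omega(\xi,t)&=\max_{0\leq t'\leq t}\bigl(-\log_d\lambda(\xi,t')\bigr)\,.
\end{align*}
This makes sense for rational $\xi$ as well.

\begin{lemma}\label{lem:Omega}
The function $\Omega$ is non-decreasing in $t$ and has the following properties.
\begin{enumerate}
\item $\Omega(\xi,t+t')\leq\Omega(\xi,t)+t'$ for $t'\geq0$.
\item If $|\xi-\xi'|\leq d^{-2t}$, then $\Omega(\xi,t)\leq\Omega(\xi',t)+1$.
\item If $\Omega(\xi,t)=o(t)$, then $\xi$ is irrational and $\mu(\xi)=2$.
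\end{enumerate}
\end{lemma}
\begin{proof}
Item 1 is clear. In Item 2, the triangle inequality gives $\lambda(\xi',t')\leq2\lambda(\xi,t')$ for $t'\leq t$. For Item 3, note that $\xi=r/q$ would give $\lambda(\xi,t)\leq qd^{-t}$. Let $q\geq1$ and $0<\eta=|q\xi-r|\leq1$, and choose $t$ with $d^{2t}=q/\eta$. For every $\varepsilon>0$ there is a constant $C_\varepsilon>0$ with
$$q\eta\geq\lambda(\xi,t)^2\geq C_\varepsilon(\eta/q)^\varepsilon\,.$$
Hence $\mu(\xi)=2$.
\end{proof}

The {\em height} of a rational number is the larger of the absolute values of its numerator and denominator. A series $\theta(z)=\sum_k\theta_kz^k$ is {\em $M$-normal} if
$$\det(\theta_{i+j+l})_{0\leq i,j\leq k}\neq0\qquad\text{for all $k\geq0$ and $l\in\{0,1\}$ with $2k+l<M$.}$$
In that case the recursion
\begin{equation}\label{eq:g}
g_0=1\,,\quad g_1=\theta\,,\quad\rho_j=\frac{g_{j-1}(0)}{g_j(0)}\,,\quad g_{j+1}=\frac{g_{j-1}-\rho_jg_j}{z}
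\end{equation}
is well defined for $j\leq M$, and $\rho_j\neq0$. This is classical; see Lemma~\ref{lem:normal} in the Appendix.

The classical folding lemma describes the continued fraction of $P/Q\pm Q^{-2}$ in terms of that of $P/Q$. The next proposition is a version of it for a power series in $Q^{-2}$.

\begin{proposition}\label{pro:folding}
For every $M\geq1$ there is a constant $K_M$ with the following property. Let $\theta$ be an $M$-normal series with rational coefficients $|\theta_k|\leq1$. Let $\kappa,\zeta$ be non-zero rational numbers, and let $\Theta\geq2$ bound the heights of $\kappa,\zeta,\theta_0,\ldots,\theta_{M-1}$. Let $P$ and $Q\geq2$ be integers such that $z=\zeta/Q^2$ satisfies $|z|\leq1/2$. Put $\ell=\log_dQ$ and
$$\xi=\frac PQ+\frac\kappa{Q^2}\,\theta(z)\,.$$
Then
$$\Omega\bigl(\xi,(M+1)\ell\bigr)\leq\Omega(P/Q,\ell)+K_M\log_d\Theta\,.$$
\end{proposition}
\begin{proof}
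We write $\ll$ for inequalities that hold up to a factor $\Theta^{O_M(1)}$. The numbers $\rho_1,\ldots,\rho_M$ are obtained from $\theta_0,\ldots,\theta_{M-1}$ by $O_M(1)$ field operations, so they have height $\ll1$. By~\eqref{eq:g}, all coefficients of $g_0,\ldots,g_{M+1}$ are $\ll1$ in absolute value. Hence $|g_j(z)|\ll1$.

Put $\pi_0=-1$, $\pi_1=\kappa$, $\pi_{j+1}=\zeta\pi_{j-1}$ and $c_j=-\rho_j\pi_{j-1}/\pi_j$. These are rational numbers of height $\ll1$. Define rational vectors by
$$(q_0,r_0)=(0,1)\,,\quad(q_1,r_1)=(Q,P)\,,\quad(q_{j+1},r_{j+1})=c_jQ\,(q_j,r_j)+(q_{j-1},r_{j-1})\,.$$
We have $q_j\xi-r_j=Q^{-j}\pi_jg_j(z)$. Indeed, this holds for $j=0,1$, and by~\eqref{eq:g} both sides satisfy the same recurrence. Thus
\begin{equation}\label{eq:convergents}
|q_j|\ll Q^j\,,\qquad|q_j\xi-r_j|\ll Q^{-j}\qquad(0\leq j\leq M+1)\,.
\end{equation}

Let $t=j\ell+t'$ with $0\leq j\leq M$ and $0\leq t'\leq\ell$. Let $(q,r)$ realize the minimum $\eta=\lambda(\xi,t)$, and put
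$$F_i=qr_i-rq_i=q_i(q\xi-r)-q(q_i\xi-r_i)\,.$$
By~\eqref{eq:convergents}, $|F_i|\ll\eta\,(Q^id^{-t}+Q^{-i}d^t)$. In particular,
\begin{equation}\label{eq:F}
|F_j|\ll\eta\,d^{t'}\,,\qquad|F_{j+1}|\ll\eta\,Qd^{-t'}\,.
\end{equation}

Consider the lattice $\Lambda=\{(x,y)\in\Z^2:y\equiv Px\bmod Q\}$. It contains the non-zero vector $(F_0,F_1)=(q,qP-rQ)$. It also contains $Q\Z^2$. So if $(x,y)\in\Lambda$, then $(x+c_iQy,\,y)$ and $(x,\,y+c_iQx)$ lie in $\Lambda$ after multiplication by the denominator of $c_i$. Both maps are invertible, and $F_{i+1}=F_{i-1}+c_iQF_i$. Hence there is a positive integer $\Delta\ll1$ such that
$$(x,y)=\begin{cases}\Delta\,(F_j,F_{j+1})&\text{for even $j$,}\\ \Delta\,(F_{j+1},F_j)&\text{for odd $j$}\end{cases}$$
is a non-zero vector of $\Lambda$.

Write $y=Px-Qr'$, so that $(x,r')\neq0$ and $|xP/Q-r'|=|y|/Q$. By~\eqref{eq:F}, we get $\lambda(P/Q,t')\ll\eta$ for even $j$, and $\lambda(P/Q,\ell-t')\ll\eta$ for odd $j$. In both cases $d^{-\Omega(P/Q,\ell)}\ll\lambda(\xi,t)$.
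\end{proof}

\subsection{Two operations on words}

We apply Proposition~\ref{pro:folding} to the series given by the binary sequence
$$x_0x_1x_2\cdots=0\ 1\ 00\ 1111\ 00000000\ \cdots,$$
in which $x_0=0$, and $x_{k+1}\neq x_k$ exactly when $k+1$ is a power of $2$. By Lemma~\ref{lem:Catalan} in the Appendix, for every $m$ there is an integer $\ell_m\geq1$ such that
\begin{equation}\label{eq:series}
\sum_{k\geq0}\gamma^{x_0+\cdots+x_{k-1}}z^k\quad\text{is $(2m+1)$-normal for $\gamma=d^{-\ell}$, $\ell\geq\ell_m$.}
\end{equation}

\begin{definition}
A {\em frame} is a triple $(H,X,Y)$ of non-empty words over $\{\tt 0,1\}$ with $XY\neq YX$. We associate to it the numbers
$$N=|H|\,,\quad v=\max\{|X|,|Y|\}\,,\quad k=\lceil N/|X|\rceil\,,\quad W=\Omega([HX^\omega],N)\,.$$
A sequence {\em fits} the frame if it is $H$ followed by a concatenation of $X$ and $Y$.

The {\em doubling} of the frame is $(HX^kY,X,Y)$.

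Let $X_0=X^{2k}Y$ and $X_1=X^{2k+1}Y$, and let $m$ be a power of $2$. The {\em $m$-spreading} of the frame is
$$\bigl(HX^kY\,X_{x_0}X_{x_1}\cdots X_{x_{m-1}},\ X_{x_m},\ X_{1-x_m}\bigr)\,.$$
\end{definition}

Since $XY\neq YX$ implies $X_0X_1\neq X_1X_0$, both operations produce frames. We mark the data of the new frame with primes. A sequence that fits the new frame also fits the old one, and it begins with $HX^k$, a word of length at least $2N$.

\begin{lemma}\label{lem:operations}
There are constants $K$ and $K'_m$, independent of the frame, such that:
\begin{enumerate}
\item a doubling satisfies $W'\leq W+Kv$, $N'\geq2N$ and $v'=v$;
\item if $|X|\geq\ell_m$, an $m$-spreading satisfies $W'\leq W+K'_mv$, $v'\leq2N'/m$ and $|X'|\geq N$;
\item every sequence that fits an $m$-spreading has $p(n)\leq5N+O(v)$ for some $n=4N+O(v)$, with absolute implied constants.
\end{enumerate}
\end{lemma}
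\begin{proof}
Put $Q=d^N(d^{|X|}-1)$. Then $[HX^\omega]=P/Q$ for an integer $P$, and $\log_dQ=N+O(v)$. The sequences $YX^\omega$ and $X^\omega$ are different and have a common tail, so $\Gamma=[YX^\omega]-[X^\omega]$ is non-zero. Consider a sequence that fits the frame and in which the blocks $Y$ start at positions $t_0<t_1<\cdots$. Inserting these blocks one at a time, we see that its value is
\begin{equation}\label{eq:value}
P/Q+\Gamma\sum_id^{-t_i}\,.
\end{equation}
For both operations, the sequence $H'X'^\omega$ has $t_0=N+k|X|$. We put
$$\kappa=\Gamma Q^2d^{-t_0}=\Gamma\,(d^{|X|}-1)^2\,d^{N-k|X|}\,,$$
which has height $d^{O(v)}$.

For a doubling, \eqref{eq:value} equals $P/Q+\kappa/Q^2$, and $N'=2N+O(v)$. Item 1 follows from Proposition~\ref{pro:folding} with $M=1$ and $\theta=\zeta=1$, together with Item 1 of Lemma~\ref{lem:Omega}.

For a spreading, $t_{i+1}-t_i=|X_0|+x'_i|X|$, where $x'_i=x_i$ for $i<m$ and $x'_i=x_m$ for $i\geq m$. As $m$ is a power of $2$, we have $x'_i=x_i$ for all $i<2m$. Thus~\eqref{eq:value} equals $P/Q+\kappa Q^{-2}\theta(z)$, where
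$$z=d^{-|X_0|}\,,\qquad\theta_i=\gamma^{x'_0+\cdots+x'_{i-1}}\,,\qquad\gamma=d^{-|X|}\,.$$
The first $2m+1$ coefficients agree with those in~\eqref{eq:series}, so $\theta$ is $(2m+1)$-normal. These coefficients and $\zeta=zQ^2$ have height $d^{O_m(v)}$, because $|X_0|=2N+O(v)$. Finally, $N'=(2m+2)N+O_m(v)$. The bound on $W'$ follows from Proposition~\ref{pro:folding} with $M=2m+1$ and Item 1 of Lemma~\ref{lem:Omega}. The other two bounds in Item 2 follow from $N'\geq m|X_0|$, $v'\leq2|X_0|$ and $|X'|\geq2k|X|$.

For Item 3, take $n=4k|X|$. After $H$, the sequence consists of $X^kY$ followed by blocks $X_0$ and $X_1$. These three words are suffixes of $X_1$, and both blocks begin with $X^{2k}$. So a factor of length $n$ starting after $H$ is a prefix of $SX_0X^{2k}$ or of $SX_1X^{2k}$, where $S$ is a non-empty suffix of $X_1$. Hence $p(n)\leq N+2|X_1|=5N+O(v)$.
\end{proof}

\begin{theorem}\label{thm:construction}
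There is a sequence $\uu$ over $\{\tt 0,1\}$ such that $\xi=[\uu]$ is irrational, $\mu(\xi)=2$ and $\lp(\uu)=5/4$.
\end{theorem}
\begin{proof}
Start with the frame $({\tt 1},{\tt 0}^{\ell_2},{\tt 1})$. At stage $i=1,2,\ldots$, put $m=2^i$ and apply doublings until
$$W+K'_mv\leq N/i\,,\qquad v\leq N/i\,,\qquad N\geq\ell_{2m}\,.$$
This is possible, since $r$ doublings multiply $N$ by at least $2^r$, keep $v$, and add at most $rKv$ to $W$. Then apply one $m$-spreading. The hypothesis $|X|\geq\ell_m$ holds: for $i=1$ by the choice of the first frame, and for $i>1$ by the previous spreading.

The words $H$ converge to a sequence $\uu$ that fits all the frames. Item 3 of Lemma~\ref{lem:operations} gives $\lp(\uu)\leq5/4$.

Next we check that $W'/N\to0$ along the sequence of operations. For the spreading of stage $i$ we have $W'/N\leq1/i$. The resulting frame has $W\leq N/i$ and $v\leq2^{1-i}N$. So for the $(r+1)$-th doubling of the next stage,
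$$\frac{W'}N\leq\frac{1/i+(r+1)K2^{1-i}}{2^r}\leq\frac1i+K2^{1-i}\,.$$

For every frame, $\uu$ and $HX^\omega$ share a prefix of length $2N$. Hence $\Omega(\xi,N)\leq W+1$ by Item 2 of Lemma~\ref{lem:Omega}. If $N\leq t\leq N'$ for two consecutive frames, then
$$\frac{\Omega(\xi,t)}t\leq\frac{W'+1}N\,.$$
So $\Omega(\xi,t)=o(t)$. By Item 3 of Lemma~\ref{lem:Omega}, $\xi$ is irrational and $\mu(\xi)=2$. In particular, $\uu$ is the expansion of $\xi$, and $\lp(\uu)\geq5/4$ by~\eqref{eq:DioMu} and Theorem~\ref{thm:lower}.
\end{proof}

\section{Minimal complexity of expansions}

For $d\geq2$ and $\mu\geq2$, let $\MC_d(\mu)$ be the infimum of $\lp(\uu)$ over the base-$d$ expansions $\uu$ of irrational numbers $\xi$ with $\mu(\xi)\leq\mu$. We can now state the main result.

\begin{theorem}\label{thm:main}
Let $d\geq2$.
\begin{enumerate}
\item $\MC_d(2)=5/4$, and the infimum is attained.
\item $\MC_d(\mu)\geq\frac1{\mu-1}+\frac1{2\mu}$ for every $\mu\geq2$.
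\item $\MC_d(\mu)>1$ if and only if $\mu<\frac53+\frac{4\sqrt{10}}{15}$.
\item If $\mu(\xi)=2$, then the expansion $\uu$ of $\xi$ satisfies $\up(\uu)\geq3/2$. If $\uu$ is also recurrent, then $\up(\uu)\geq5/3$.
\end{enumerate}
\end{theorem}
\begin{proof}
By~\eqref{eq:DioMu}, a bound on $\mu(\xi)$ is a bound on $\Dio(\uu)$. Item 2 is therefore Theorem~\ref{thm:lower}, and Item 1 follows from it and Theorem~\ref{thm:construction}. Item 3 combines Theorem~\ref{thm:range} with the Sturmian numbers of Theorem~\ref{thm:BK}. Item 4 follows from Theorems~\ref{thm:upper} and~\ref{thm:recurrent}.
\end{proof}

\begin{corollary}
In every integer base, the expansion of ${\rm e}$ has at least $(\frac54-o(1))n$ factors of length $n$, and at least $(\frac32-o(1))n$ such factors for infinitely many $n$. The same holds for the non-zero rational powers of ${\rm e}$ and for all badly approximable numbers.
\end{corollary}

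\section{Comments}

The results can be restated as thresholds. The infimum of $\Dio(\uu)$ over the aperiodic sequences with $\lp(\uu)\leq\alpha$ exceeds $2$ exactly when $\alpha<5/4$, and it tends to the Sturmian value $\mu_0$ as $\alpha\to1$. The values of $\MC_d(\mu)$ for $2<\mu<\mu_0$ remain unknown.

For numbers of exponent $2$, the infimum of $\up(\uu)$ lies between $3/2$ and $5/3$. The upper bound comes from $\sum_kd^{-2^k}$, which is badly approximable~\cite{Sh}. For $2^k<n\leq2^{k+1}$, its expansion has $n+1$ factors of length $n$ with at most one digit $\tt 1$, and $2^{k-1}+\min\{n-2^k,2^{k-1}\}+O(1)$ others. This gives $\up(\uu)=5/3$ and $\lp(\uu)=3/2$. By Theorem~\ref{thm:recurrent}, any example with $\up(\uu)<5/3$ has to be non-recurrent.

The construction of Section 6 gives no uniform bound on partial quotients. It would be of interest to know whether badly approximable numbers can have $\lp(\uu)$ arbitrarily close to $5/4$.

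The number ${\rm e}$ is expected to be normal, so its true complexity should be $d^n$. Theorem~\ref{thm:main} shows that any improvement of the constant $5/4$ for ${\rm e}$ has to use more than the value of its irrationality exponent.

\section{Appendix}

\begin{lemma}\label{lem:normal}
If $\theta$ is $M$-normal, then the series defined by~\eqref{eq:g} satisfy $g_j(0)\neq0$ for $0\leq j\leq M$.
\end{lemma}
\begin{proof}
Let $1\leq j\leq M$, and assume $g_i(0)\neq0$ for $i<j$. The series $G_i=z^{i-1}g_i$ satisfy $G_1=\theta$, $G_2=1-\rho_1\theta$ and $G_{i+1}=zG_{i-1}-\rho_iG_i$. By induction, $G_j=R\theta-S$ for polynomials $R$ and $S$ with
$$R(0)\neq0\,,\qquad\deg R\leq\lfloor(j-1)/2\rfloor\,,\qquad\deg S<\lfloor j/2\rfloor\,.$$
Write $j-1=2k+l$ with $l\in\{0,1\}$, so that $\deg R\leq k$ and $\deg S<k+l$. If $g_j(0)=0$, then the coefficients of $z^{k+l},\ldots,z^{2k+l}$ in $R\theta$ vanish. The coefficients of $R$, in reverse order, then form a non-zero vector in the kernel of $(\theta_{i+i'+l})_{0\leq i,i'\leq k}$. This contradicts normality.
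\end{proof}

\begin{lemma}\label{lem:Catalan}
Let $\theta_i=\gamma^{x_0+\cdots+x_{i-1}}$, where $(x_i)$ is the sequence from Section 6. For all $k\geq0$ and $l\in\{0,1\}$, the determinant $\det(\theta_{i+j+l})_{0\leq i,j\leq k}$ is a non-zero polynomial in $\gamma$. In particular, \eqref{eq:series} holds.
\end{lemma}
\begin{proof}
Put $\gamma=1+\varepsilon$, so that $\theta_i=1+\varepsilon(x_0+\cdots+x_{i-1})+O(\varepsilon^2)$. Subtract from each row, except the first, the original preceding row, and then do the same with the columns. The corner entry becomes $1+O(\varepsilon)$. The other entries of the first row and column are $O(\varepsilon)$. The entry in position $(i+1,j+1)$ is
$$\varepsilon\,(x_{i+j+l+1}-x_{i+j+l})+O(\varepsilon^2)\,.$$
Hence the determinant equals
$$\varepsilon^k\det(x_{i+j+l+1}-x_{i+j+l})_{0\leq i,j<k}+O(\varepsilon^{k+1})\,.$$
The Catalan number $C_i$ is odd exactly when $i+1$ is a power of $2$. Thus $x_{i+1}-x_i\equiv C_i\pmod 2$. It is well known that $\det(C_{i+j+l})_{0\leq i,j<k}=1$ for $l\in\{0,1\}$, see~\cite{Ai}. So the coefficient of $\varepsilon^k$ is odd, and the polynomial is non-zero.

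Being $(2m+1)$-normal involves finitely many of these polynomials. They have finitely many roots, so none of them vanishes at $d^{-\ell}$ once $\ell$ is large enough.
\end{proof}

\end{document}
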